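\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\mx}[2]{\big\|{\sup_{#1}}^{+}\,#2\big\|}

\begin{document}
\title[Noncommutative discrete spherical ergodic averages]{A short proof of the ergodic theorem for noncommutative discrete spherical averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 46L51; Secondary 42B25}
\keywords{Noncommutative $L_p$ spaces, discrete spherical averages, Gaussian averages, bilateral almost uniform convergence}
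\maketitle

\section*{\textbf{Abstract}}
We give a short proof of the maximal inequality and the pointwise ergodic theorem of Chen, Hong and Li for discrete spherical averages on von Neumann algebras, in the full range $d\ge5$, $\frac d{d-2}<p\le\infty$. The spherical averages are written exactly as integrals of oscillating Gaussian averages, over a parameter space that does not depend on the radius. A single $L_2$ estimate then gives the maximal inequality by interpolation, and the ergodic theorem by dominated convergence.

\section{\textbf{Introduction}}

Since Bourgain's work on arithmetic sets \cite{Bou89}, ergodic theorems for thin sets of lattice points have usually been proved by transferring the problem to $\Z^d$ and approximating the resulting Fourier multipliers by the circle method. The spheres in $\Z^d$ are a basic example. Let $d\ge5$ and $r_d(k)=\#\{n\in\Z^d:|n|^2=k\}$. Suprema and limits in $\lambda$ will always be taken over the $\lambda\ge1$ for which $\lambda^2$ is an integer. For these radii one has the classical bound
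\begin{equation}\label{eq:count}
 r_d(\lambda^2)\ge c_d\lambda^{d-2},\qquad c_d>0.
\end{equation}
(By Jacobi's formula $r_4(m)\ge8m$ for odd $m$, and there are at least $c_d'\lambda^{d-4}$ points $n\in\Z^{d-4}$ with $|n|^2\le\lambda^2/2$ and $\lambda^2-|n|^2$ odd.)

After a local estimate of Magyar \cite{Mag97}, Magyar, Stein and Wainger \cite{MSW02} showed that the maximal function over these spheres is bounded on $\ell_p(\Z^d)$ exactly when $p>\frac d{d-2}$. Ionescu \cite{Ion04} obtained a restricted weak-type bound at the endpoint. The pointwise ergodic theorem is due to Magyar \cite{Mag02}, and holds for actions whose restriction to every subgroup $q\Z^d$ is ergodic.

On von Neumann algebras, individual ergodic theorems originate with Lance \cite{Lan76} and Yeadon \cite{Yea77}. Junge and Xu \cite{JX07} proved the maximal ergodic theorem in $L_p$, using the maximal norms of Pisier \cite{Pis98} and Junge \cite{Jun02}. Averages along the primes and along polynomials were treated recently in \cite{HW26,HLRW26}, and discrete spheres by Chen, Hong and Li \cite{CHL}.

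Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $\gamma=(\gamma_1,\dots,\gamma_d)$ be a commuting tuple of $*$-automorphisms preserving $\tau$. Each $\gamma^n=\gamma_1^{n_1}\cdots\gamma_d^{n_d}$ acts as a positive isometry on $L_p(\M)$. Put
\[
 M_\lambda^\gamma x=\frac1{r_d(\lambda^2)}\sum_{|n|=\lambda}\gamma^nx .
\]
Our purpose is to give a simpler proof of the two main results of \cite{CHL}. The terminology is explained in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:max}
If $d\ge5$ and $\frac d{d-2}<p\le\infty$, then every $x\in L_p(\M)$ satisfies
\[
 \mx{\lambda}{M_\lambda^\gamma x}_p\le C_{p,d}\|x\|_p .
\]
\end{theorem}

\begin{theorem}\label{thm:conv}
Suppose in addition that $\tau(1)=1$ and that $\gamma$ is strongly ergodic. Then, for the same $d$, $p$ and $x$, the averages $M_\lambda^\gamma x$ converge bilaterally almost uniformly to $\tau(x)1$ as $\lambda\to\infty$.
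\end{theorem}

The proof of Theorem \ref{thm:max} in \cite{CHL} follows \cite{MSW02}. It combines a local maximal inequality, two successive approximations of the multiplier, a sampling principle, the operator-valued spherical maximal theorem on $\R^d$ \cite{Hon13}, and transference. We use none of these. In the circle-method integral for the sphere of radius $\lambda$ we substitute $s=\frac aq+\frac u{2\lambda^2}$, and we \emph{keep $\omega=(\frac aq,u)$ fixed while $\lambda$ runs over all scales}. This gives an identity
\[
 M_\lambda^\gamma x=\int c_\lambda(\omega)\,W_\lambda^\omega x\,d\omega ,
\]
in which the $c_\lambda(\omega)$ are bounded scalars and $W_\lambda^\omega$ is a Gaussian ergodic average with a quadratic phase. The arcs enter only through $c_\lambda$, so there is no error term to estimate. Ignoring the phase bounds the maximal norm of $(W_\lambda^\omega x)_\lambda$ for every $p>1$, uniformly in $\omega$. On $L_2$ the phase gives decay in $q$ and $u$ (Proposition \ref{prop:L2}). The interpolated bound is integrable in $\omega$ when $p>\frac d{d-2}$.

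Theorem \ref{thm:conv} is obtained in \cite{CHL}, as in \cite{Mag02}, from an oscillation estimate. That estimate needs a further decomposition into four pieces and a high-frequency bound for continuous spherical means. Here convergence follows from the identity above. For fixed $\omega$, the weights of $W^\omega_\lambda$ are almost invariant under $q\Z^d$ when $\lambda$ is large. The usual coboundary argument therefore applies to each $\omega$, and we integrate by dominated convergence.

Apart from basic properties of noncommutative $L_p$ spaces and maximal norms, we quote two noncommutative results, both from \cite{JX07}: the maximal ergodic theorem for one automorphism, and interpolation of maximal norms.

Several of the devices below come from earlier work. The Gaussian generating function and its transformation by Poisson summation are used as in \cite{Mag97,MSW02}, and \cite{MSW02} also separates the Gauss sums into a multiplier independent of $\lambda$. Comparing with a positive average and controlling the difference by square functions is Stein's method \cite{Ste76}. Balancing a Hardy--Littlewood bound against an $L_2$ gain goes back to Bourgain \cite{Bou85}. It was applied to discrete spheres in \cite{Ion04,KLM20}, on top of the decomposition of \cite{MSW02}. On $\R^d$, Cowling and Mauceri \cite{CM79} studied spherical means through a different superposition, given by the Mellin transform. Discrete Gaussians also serve as comparison operators in the dimension-free estimates of \cite{HNW26,JS26}.

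The closest earlier simplification is that of Lyall, Magyar, Newman and Woolfitt \cite{LMNW23}. They too avoid sampling and the continuous spherical theorem, and they use averages over sublattices. Their argument decomposes the function in frequency for each dyadic block of radii, and treats the scalar maximal inequality for $p=2$. To our knowledge, the new points here are the use of the families $(W_\lambda^\omega)_\lambda$ across all scales, and the resulting proof of convergence.

\begin{remark}
The statement of \cite{CHL} for ergodic actions with $\tau(1)=\infty$ follows in the same way; see Remark \ref{rmk:infinite}.
\end{remark}

Section \ref{sec:prelim} collects standard material. The identity is derived in Section \ref{sec:decomp}, and the Gaussian averages are estimated in Section \ref{sec:W}. Theorems \ref{thm:max} and \ref{thm:conv} are proved in Sections \ref{sec:max} and \ref{sec:conv}. Constants denoted by $C$ depend only on $d$ and $p$.

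\section{\textbf{Preliminaries}}\label{sec:prelim}

\subsection{Noncommutative $L_p$ spaces}
For $1\le p<\infty$, $L_p(\M)$ is the space of $\tau$-measurable operators with $\|x\|_p=\tau(|x|^p)^{1/p}<\infty$, and $L_\infty(\M)=\M$; see \cite{PX03}. On the Hilbert space $L_2(\M)$ the $\gamma_j$ are commuting unitaries. Hence $\gamma^n=\int_{\T^d}e^{2\pi in\cdot\xi}\,dE(\xi)$ for a spectral measure $E$ on $\T^d=\R^d/\Z^d$. For a bounded Borel function $f$ on $\T^d$, we call $T_f=\int f\,dE$ the operator with \emph{symbol} $f$. Then $T_fT_g=T_{fg}$ and
\begin{equation}\label{eq:spectral}
 \|T_fx\|_2^2=\int_{\T^d}|f|^2\,d\nu_x,
\end{equation}
where $\nu_x=\langle E(\cdot)x,x\rangle$ is a positive measure of mass $\|x\|_2^2$.

\subsection{The spaces $L_p(\M;\ell_\infty)$}
The maximal norm of a family $(x_i)_{i\in I}$ in $L_p(\M)$ is
\[
 \mx{i}{x_i}_p=\inf\big\{\|a\|_{2p}\sup_i\|y_i\|_\infty\|b\|_{2p}:\ x_i=ay_ib\text{ for all }i\big\}.
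\]
By its definition, it does not increase when we pass to a subfamily, take adjoints, or multiply each $x_i$ by a scalar of modulus at most $1$. For $p=\infty$ it equals $\sup_i\|x_i\|_\infty$. We use the following facts; see \cite[Section 2]{JX07} and \cite{HLW21}.
\begin{enumerate}
\item[(a)] It is a norm, and it is the supremum of the maximal norms of the finite subfamilies.
\item[(b)] For self-adjoint $x_i$, it equals $\inf\{\|b\|_p:-b\le x_i\le b\text{ for all }i\}$.
\item[(c)] The associated spaces $L_p(\M;\ell_\infty)$, $1\le p\le\infty$, form a complex interpolation scale. In particular, suppose a sequence of linear maps satisfies maximal inequalities on $L_{p_0}$ and $L_{p_1}$ with constants $A_0$ and $A_1$. Then it satisfies one on $L_p$ with constant $A_0^{1-\theta}A_1^\theta$, where $0<\theta<1$ and $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$.
\end{enumerate}
For finite $I$, the maximal norm is a continuous norm on $L_p(\M)^I$. By (a), a countable family of Bochner integrable functions $x_i(\omega)$ therefore satisfies
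\begin{equation}\label{eq:mink}
 \Big\|{\sup_i}^+\int x_i(\omega)\,d\omega\Big\|_p\le\int\mx{i}{x_i(\omega)}_p\,d\omega,
\end{equation}
and the integrand on the right is measurable.

The maximal ergodic theorem \cite[Theorem 4.1]{JX07} says the following. If $\alpha$ is a trace-preserving $*$-automorphism, $1<p<\infty$ and $0\le x\in L_p(\M)$, then there is $b\ge0$ with $\|b\|_p\le C_p\|x\|_p$ and $\sum_{k=0}^{N-1}\alpha^kx\le Nb$ for all $N\ge1$. We need it for Gaussian weights.

\begin{lemma}\label{lem:gauss}
Let $1<p<\infty$. Suppose that $w_i:\Z^d\to\mathbb C$ and $t_i\ge\frac13$ satisfy $|w_i(n)|\le t_i^{-d}e^{-|n|^2/t_i^2}$. Then
\[
 \Big\|{\sup_i}^+\sum_{n\in\Z^d}w_i(n)\gamma^nx\Big\|_p\le C\|x\|_p,\qquad x\in L_p(\M).
\]
\end{lemma}

\begin{proof}
Splitting $x$ and $w_i$ into four positive parts each, we may assume that they are positive. Apply the maximal ergodic theorem to $\gamma_1^{\pm1}$ and $x$, then to $\gamma_2^{\pm1}$ and the sum of the two majorants obtained, and so on. This gives $b\ge0$ with $\|b\|_p\le C\|x\|_p$ and $\sum_{n\in(-N,N)^d}\gamma^nx\le N^db$ for all integers $N\ge1$. Hence $\sum_{|n|<R}\gamma^nx\le(3R)^db$ for all real $R\ge\frac13$. Summing over the shells $(j-1)t_i\le|n|<jt_i$, we get
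\[
 0\le\sum_nw_i(n)\gamma^nx\le\sum_{j\ge1}(3j)^de^{-(j-1)^2}\,b ,
\]
and (b) applies.
\end{proof}

The next lemma is the operator form of the usual Sobolev embedding.

\begin{lemma}\label{lem:sob}
If $t\mapsto y_t$ is a $C^1$ map from $[\frac13,\infty)$ to $L_2(\M)$, then
\[
 \mx{t\ge1/3}{y_t}_2\le2\Big(\int_{1/3}^\infty\big(\|y_t\|_2^2+\|ty_t'\|_2^2\big)\frac{dt}t\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Assume the integral is finite. It suffices to prove the bound without the factor $2$ for self-adjoint $y_t$. Put $B=\int_{1/3}^\infty\big(y_t^2+(ty_t')^2\big)\frac{dt}t\in L_1(\M)$. Since $(y_t+ty_t')^2\ge0$, we have $-t(y_t^2)'\le y_t^2+(ty_t')^2$. Thus $y_t^2\le y_T^2+B$ for $T>t$. As $\liminf_{T\to\infty}\|y_T\|_2=0$, it follows that $y_t^2\le B$. The square root is operator monotone, so $\pm y_t\le|y_t|\le B^{1/2}$. Now use (b) and $\|B^{1/2}\|_2^2=\tau(B)$.
\end{proof}

\subsection{Bilateral almost uniform convergence}

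\begin{definition}
A sequence $(x_k)$ converges to $x$ \emph{bilaterally almost uniformly} (b.a.u.) if for each $\varepsilon>0$ some projection $P\in\M$ satisfies $\tau(1-P)<\varepsilon$ and $\|P(x_k-x)P\|_\infty\to0$.
\end{definition}

We recall the standard criterion (cf.\ \cite[Section 6]{JX07}).

\begin{lemma}\label{lem:bau}
If $1\le p<\infty$ and $\mx{k\ge K}{x_k}_p\to0$ as $K\to\infty$, then $x_k\to0$ b.a.u.
\end{lemma}

\begin{proof}
We may assume $x_k=x_k^*$. By (b), choose $K_j$ and $b_j\ge0$ such that $\pm x_k\le b_j$ for $k\ge K_j$ and $\|b_j\|_p^p<\varepsilon2^{-j}j^{-p}$. Let $P=\bigwedge_{j\ge1}\mathbf 1_{[0,1/j]}(b_j)$. Then $\tau(1-P)\le\sum_jj^p\|b_j\|_p^p<\varepsilon$, and $\|Px_kP\|_\infty\le1/j$ for $k\ge K_j$.
\end{proof}

\subsection{Strongly ergodic actions}

\begin{definition}
The action $\gamma$ is \emph{strongly ergodic} if, for each $q\ge1$, the only elements of $\M$ fixed by all $\gamma^{qm}$, $m\in\Z^d$, are the scalars.
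\end{definition}

By a \emph{$q$-coboundary} in $L_p(\M)$ we mean an element $y-\gamma^{qm}y$ with $y\in L_p(\M)$, $m\in\Z^d$ and $|m|=1$.

\begin{lemma}\label{lem:cob}
Let $\tau(1)=1$, let $\gamma$ be strongly ergodic, and let $1<p<\infty$ and $q\ge1$. Every $x\in L_p(\M)$ with $\tau(x)=0$ lies in the closed linear span of the $q$-coboundaries.
\end{lemma}

\begin{proof}
Let $v\in L_{p'}(\M)=L_p(\M)^*$ annihilate the $q$-coboundaries. Then $v$ is fixed by all $\gamma^{qm}$, and so are the spectral projections of its real and imaginary parts. Hence $v$ is a scalar and $\tau(vx)=0$. The claim follows from the Hahn--Banach theorem.
\end{proof}

\subsection{The circle partition}
Let $\mathcal F=\mathbb Q\cap[0,1]$. Its elements are always written in lowest terms as $\frac aq$, and at most $2q$ of them have denominator $q$. By Dirichlet's theorem, for $\lambda\ge1$ and $s\in[0,1]$ there is $\frac aq\in\mathcal F$ with
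\begin{equation}\label{eq:dirichlet}
 q\le\lambda,\qquad\Big|s-\frac aq\Big|\le\frac1{q\lambda}.
\end{equation}
Let $I_\lambda(\frac aq)$ be the set of $s\in[0,1]$ for which $\frac aq$ is the smallest such fraction. For each $\lambda$, these Borel sets partition $[0,1]$. They are empty when $q>\lambda$.

\section{\textbf{Decomposition of $M_\lambda^\gamma$}}\label{sec:decomp}

Equip $\Omega=\mathcal F\times\R$ with the product $d\omega$ of counting measure and Lebesgue measure. For $\omega=(\frac aq,u)\in\Omega$ we write $z=1-iu$. For any real $\lambda>0$, define
\[
 W_\lambda^\omega x=\lambda^{-d}\sum_{n\in\Z^d}e^{-\pi z|n|^2/\lambda^2}\,e^{2\pi ia|n|^2/q}\,\gamma^nx .
\]
Put $\lambda_\omega=q|z|/3$.

\begin{proposition}\label{prop:decomp}
Let $d\ge5$, $1\le p<\infty$ and $x\in L_p(\M)$. For every $R\ge1$,
\begin{equation}\label{eq:master}
 \mx{\lambda\ge R}{M_\lambda^\gamma x}_p\le C\int_\Omega\mx{\lambda\ge\max(R,\lambda_\omega)}{W_\lambda^\omega x}_p\,d\omega .
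\end{equation}
\end{proposition}

\begin{proof}
Since $\lambda^2$ is an integer, termwise integration gives
\[
 e^{-\pi}r_d(\lambda^2)M_\lambda^\gamma x=\int_0^1e^{-2\pi i\lambda^2s}\sum_{n\in\Z^d}e^{-\pi|n|^2/\lambda^2}e^{2\pi is|n|^2}\gamma^nx\,ds .
\]
On $I_\lambda(\frac aq)$ substitute $s=\frac aq+\frac u{2\lambda^2}$. The sum over $n$ becomes $\lambda^dW_\lambda^\omega x$, so
\[
 M_\lambda^\gamma x=\int_\Omega c_\lambda(\omega)W_\lambda^\omega x\,d\omega,\qquad
 c_\lambda(\omega)=\frac{e^\pi\lambda^{d-2}}{2r_d(\lambda^2)}\,e^{-2\pi i\lambda^2s}\,\mathbf 1_{I_\lambda(a/q)}(s).
\]
By \eqref{eq:count}, $|c_\lambda(\omega)|\le C$. If $c_\lambda(\omega)\ne0$, then \eqref{eq:dirichlet} gives $q\le\lambda$ and $q|u|\le2\lambda$, whence $\lambda\ge\lambda_\omega$. Now apply \eqref{eq:mink} and remove the scalars $c_\lambda(\omega)$ from the maximal norm.
\end{proof}

\section{\textbf{Maximal estimates for $W_\lambda^\omega$}}\label{sec:W}

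The main estimate of the paper is the following. Put
\[
 \kappa(\omega)=q^{-\frac d2}|z|^{1-\frac d2}.
\]

\begin{proposition}\label{prop:L2}
For all $\omega\in\Omega$ and $x\in L_2(\M)$,
\[
 \mx{\lambda\ge\lambda_\omega}{W_\lambda^\omega x}_2\le C\kappa(\omega)\|x\|_2 .
\]
\end{proposition}

\begin{proof}
Write $\lambda=q|z|t$ and $V_t=z^{d/2}W^\omega_{q|z|t}$, with the principal branch of the power. It suffices to show that, with $t$ ranging over real numbers,
\begin{equation}\label{eq:goal}
 \mx{t\ge1/3}{V_tx}_2\le Cq^{-\frac d2}|z|\,\|x\|_2 .
\end{equation}

\emph{Step 1: the symbol.} For $\ell\in\Z^d$ consider the Gauss sum
\[
 G(\ell)=q^{-d}\sum_{r\in(\Z/q\Z)^d}e^{2\pi i(a|r|^2+r\cdot\ell)/q}.
\]
Expanding the square and using $(a,q)=1$, we have
\begin{equation}\label{eq:G}
 |G(\ell)|^2\le q^{-2d}\sum_{h\in(\Z/q\Z)^d}\Big|\sum_{r\in(\Z/q\Z)^d}e^{4\pi iah\cdot r/q}\Big|\le\Big(\frac2q\Big)^d,
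\end{equation}
because the inner sum vanishes unless $2h=0$. Fourier inversion on $(\Z/q\Z)^d$ and Poisson summation give, respectively,
\begin{align}
 e^{2\pi ia|n|^2/q}&=\sum_{\ell\in(\Z/q\Z)^d}G(\ell)e^{-2\pi in\cdot\ell/q},\notag\\
 \lambda^{-d}\sum_{n\in\Z^d}e^{-\pi z|n|^2/\lambda^2}e^{2\pi in\cdot\xi}&=z^{-\frac d2}\sum_{m\in\Z^d}e^{-\pi\lambda^2|\xi-m|^2/z}.\label{eq:poisson}
\end{align}
Hence $W_\lambda^\omega$ has symbol $z^{-d/2}\sum_{\ell\in\Z^d}G(\ell)e^{-\pi\lambda^2|\xi-\ell/q|^2/z}$. Since $|z|^2/z=\bar z=1+iu$, the symbol of $V_t$ is
\[
 \sum_{\ell\in\Z^d}G(\ell)e^{-iu\rho_\ell}e^{-\rho_\ell},\qquad\text{where }\rho_\ell=\pi t^2|q\xi-\ell|^2 .
\]

\emph{Step 2: comparison with a positive average.} Let
\[
 H_t=t^{-d}\sum_{n\in\Z^d}e^{-\pi|n|^2/t^2}\gamma^{qn}.
\]
By \eqref{eq:poisson}, with $(t,1,q\xi)$ in place of $(\lambda,z,\xi)$, its symbol is $\sum_{\ell\in\Z^d}e^{-\rho_\ell}$. Define $\ell(\xi)\in\Z^d$ by $q\xi-\ell(\xi)\in[-\frac12,\frac12)^d$, and put $g(\xi)=G(\ell(\xi))$. The function $g$ is Borel and $\Z^d$-periodic, and it does not depend on $t$. Lemma \ref{lem:gauss} for the action $(\gamma_1^q,\dots,\gamma_d^q)$, together with \eqref{eq:G}, yields
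\begin{equation}\label{eq:positive}
 \mx{t\ge1/3}{H_tT_gx}_2\le C\|T_gx\|_2\le Cq^{-\frac d2}\|x\|_2 .
\end{equation}

\emph{Step 3: the difference.} Let $f_t$ be the symbol of $V_t-H_tT_g$. As $t\partial_t\rho_\ell=2\rho_\ell$, we have
\begin{align*}
 f_t(\xi)&=\sum_{\ell\in\Z^d}\big(G(\ell)e^{-iu\rho_\ell}-g(\xi)\big)e^{-\rho_\ell},\\
 t\partial_tf_t(\xi)&=-2\sum_{\ell\in\Z^d}\big(\bar zG(\ell)e^{-iu\rho_\ell}-g(\xi)\big)\rho_\ell e^{-\rho_\ell}.
\end{align*}
For $t\ge\frac13$, the bracket in the first sum has modulus at most $Cq^{-d/2}|z|\rho_\ell$. If $\ell=\ell(\xi)$, this follows from \eqref{eq:G} and $|e^{-iu\rho_\ell}-1|\le|u|\rho_\ell$. If $\ell\ne\ell(\xi)$, then $|q\xi-\ell|\ge\frac12$, so $\rho_\ell\ge\frac\pi{36}$ and \eqref{eq:G} alone suffices. The bracket in the second sum has modulus at most $Cq^{-d/2}|z|$. Therefore
\[
 |f_t(\xi)|+|t\partial_tf_t(\xi)|\le Cq^{-\frac d2}|z|\sum_{\ell\in\Z^d}\rho_\ell e^{-\rho_\ell}.
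\]
A term with $\ell=q\xi$ vanishes. For every other term,
\[
 \int_{1/3}^\infty\big(\rho_\ell e^{-\rho_\ell}\big)^2\frac{dt}t=\frac12\int_{\pi|q\xi-\ell|^2/9}^\infty\rho e^{-2\rho}\,d\rho\le e^{-\pi|q\xi-\ell|^2/9}.
\]
The sum $\sum_\ell e^{-\pi|\eta-\ell|^2/18}$ is bounded uniformly in $\eta\in\R^d$. So the triangle inequality in $L_2(dt/t)$ gives
\begin{equation}\label{eq:square}
 \int_{1/3}^\infty\big(|f_t(\xi)|^2+|t\partial_tf_t(\xi)|^2\big)\frac{dt}t\le Cq^{-d}|z|^2\qquad\text{for every }\xi .
\end{equation}

The first two $t$-derivatives of $f_t(\xi)$ are bounded uniformly in $\xi$ on compact intervals of $t>0$. Thus $y_t=T_{f_t}x$ is $C^1$, with $y_t'=T_{\partial_tf_t}x$. Integrate \eqref{eq:square} against $\nu_x$, and use \eqref{eq:spectral} and Lemma \ref{lem:sob}. We obtain
\[
 \mx{t\ge1/3}{(V_t-H_tT_g)x}_2\le Cq^{-\frac d2}|z|\,\|x\|_2 .
\]
Adding \eqref{eq:positive} proves \eqref{eq:goal}, since $|z|\ge1$.
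\end{proof}

\begin{corollary}\label{cor:Lp}
Let $d\ge5$ and $\frac d{d-2}<p\le2$. There is $\theta=\theta(p,d)>0$ such that $\int_\Omega\kappa(\omega)^\theta\,d\omega<\infty$ and
\begin{equation}\label{eq:Lp}
 \mx{\lambda\ge\lambda_\omega}{W_\lambda^\omega x}_p\le C\kappa(\omega)^\theta\|x\|_p,\qquad\omega\in\Omega,\ x\in L_p(\M).
\end{equation}
\end{corollary}

\begin{proof}
If $p=2$, take $\theta=1$. If $p<2$, the condition $p>\frac d{d-2}$ allows us to fix $\theta$ with $\frac4d<\theta<2-\frac2p$. Then $\frac1p=\frac{1-\theta}{p_0}+\frac\theta2$ for some $p_0\in(1,2)$. The weights of $W_\lambda^\omega$ have modulus $\lambda^{-d}e^{-\pi|n|^2/\lambda^2}$, so Lemma \ref{lem:gauss} gives a maximal inequality on $L_{p_0}$ that is uniform in $\omega$. Interpolating it with Proposition \ref{prop:L2} gives \eqref{eq:Lp}.

In both cases $\frac{\theta d}2>2$ and $\theta\le1$, so that $\frac{\theta d}2-\theta>1$. Hence
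\[
 \int_\Omega\kappa(\omega)^\theta\,d\omega\le\sum_{q\ge1}2q^{1-\frac{\theta d}2}\int_\R|1-iu|^{\theta-\frac{\theta d}2}\,du<\infty.\qedhere
\]
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:max}}}\label{sec:max}

\begin{proof}
For $\frac d{d-2}<p\le2$, inequality \eqref{eq:master} with $R=1$ and Corollary \ref{cor:Lp} give
\[
 \mx{\lambda}{M_\lambda^\gamma x}_p\le C\|x\|_p\int_\Omega\kappa(\omega)^\theta\,d\omega\le C\|x\|_p .
\]
The case $p=\infty$ holds because each $M_\lambda^\gamma$ is a contraction of $\M$. Interpolation covers $2<p<\infty$.
\end{proof}

\section{\textbf{Tail estimate and pointwise convergence}}\label{sec:conv}

\begin{proposition}\label{prop:tail}
Let $d\ge5$ and $\frac d{d-2}<p\le2$. Suppose that, for every $q\ge1$, the element $x\in L_p(\M)$ lies in the closed linear span of the $q$-coboundaries. Then
\begin{equation}\label{eq:tail}
 \lim_{R\to\infty}\mx{\lambda\ge R}{M_\lambda^\gamma x}_p=0 .
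\end{equation}
\end{proposition}

\begin{proof}
Denote the integrand in \eqref{eq:master} by $D_R^\omega(x)$. By Corollary \ref{cor:Lp}, it is at most $C\kappa(\omega)^\theta\|x\|_p$, which is integrable and independent of $R$. By dominated convergence, it suffices to show that $D_R^\omega(x)\to0$ for each fixed $\omega=(\frac aq,u)$.

The seminorms $D_R^\omega$ on $L_p(\M)$ are bounded uniformly in $R$, so the elements on which they tend to zero form a closed subspace. We may therefore assume that $x=y-\gamma^{qm}y$ with $|m|=1$. Put $\varphi(v)=e^{-\pi z|v|^2}$ for $v\in\R^d$. Since $e^{2\pi ia|n|^2/q}$ is $q\Z^d$-periodic in $n$,
\[
 W_\lambda^\omega x=\lambda^{-d}\sum_{n\in\Z^d}\Big(\varphi\Big(\frac n\lambda\Big)-\varphi\Big(\frac{n-qm}\lambda\Big)\Big)e^{2\pi ia|n|^2/q}\,\gamma^ny .
\]
We have $|\nabla\varphi(v)|\le C|z|e^{-2|v|^2}$. For $\lambda\ge q$, the difference in parentheses therefore has modulus at most $Cq|z|\lambda^{-1}e^{-|n|^2/\lambda^2}$. By Lemma \ref{lem:gauss},
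\[
 D_R^\omega(x)\le Cq|z|R^{-1}\|y\|_p\qquad(R\ge q),
\]
and this tends to $0$ as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Since $\tau(1)=1$, we have $L_p(\M)\subset L_2(\M)$ for $p\ge2$, so we may assume $p\le2$. By Lemma \ref{lem:cob}, Proposition \ref{prop:tail} applies to $x-\tau(x)1$. Lemma \ref{lem:bau} then gives
\[
 M_\lambda^\gamma x-\tau(x)1=M_\lambda^\gamma\big(x-\tau(x)1\big)\longrightarrow0\quad\text{b.a.u.}\qedhere
\]
\end{proof}

\begin{remark}\label{rmk:infinite}
Suppose that $\tau(1)=\infty$ and that $\gamma$ is ergodic, that is, it fixes only the scalars. Then $M_\lambda^\gamma x\to0$ b.a.u.\ for all $x\in L_p(\M)$, where $d\ge5$ and $\frac d{d-2}<p<\infty$.

Indeed, if $v\in L_{p'}(\M)$ annihilates the $q$-coboundaries, then $\sum_{r\in\{0,\dots,q-1\}^d}\gamma^r(|v|)$ is $\gamma$-invariant. It is thus a scalar belonging to $L_{p'}(\M)$, so it vanishes, and $v=0$. The $q$-coboundaries therefore span a dense subspace, and \eqref{eq:tail} holds for every $x$ when $p\le2$.

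For $2<p<\infty$ and $x\in L_2(\M)\cap\M$, property (c) gives
\[
 \mx{\lambda\ge R}{M_\lambda^\gamma x}_p\le\mx{\lambda\ge R}{M_\lambda^\gamma x}_2^{2/p}\,\|x\|_\infty^{1-2/p}\longrightarrow0 .
\]
Theorem \ref{thm:max} extends \eqref{eq:tail} by density to all of $L_p(\M)$. In both cases Lemma \ref{lem:bau} concludes the argument.
\end{remark}

\end{document}
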